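\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Med}{\operatorname{Med}}

\begin{document}

\title{A Short Proof of Tightness for Maxima of\\ Generalized Branching Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Fang's theorem that the maximum of a generalized branching random walk, centered at its median, is tight. The laws may change with the generation, and the steps of siblings may be dependent. The key fact is that one generation of the walk preserves the inequality $u(x-L)\geq Au(x)-Cu(x)^2$ for tail functions $u$, with suitable constants $A>1$, $C$ and $L$.
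\end{abstract}

\section{Introduction}

A generalized branching random walk is specified by offspring laws $(p_{n,k})_{k\geq 1}$, one for each $n\geq 0$, and by distribution functions $G_{n,k}$ on $\R^k$. Generation $0$ is a single particle at the origin. A particle of generation $n$ has $k\geq 1$ children with probability $p_{n,k}$. Given $k$, the steps from the parent to its children have joint law $G_{n,k}$. Different particles reproduce independently. Write $\D_n$ for the set of particles of generation $n$, and $S_w$ for the position of the particle $w$.

Our object is the maximum $\M_n=\max_{w\in\D_n}S_w$, with distribution function $F_n$ and median $\Med(F_n)$. Fang \cite{F} proved that $\M_n-\Med(F_n)$ is tight under two sets of assumptions, recalled in Sections \ref{sec:assumptions} and \ref{sec:marginals}. We prove both results by one short argument.

Let us first place that argument among earlier ones. The short tightness proof of Dekking and Host \cite{DH} (1991) needs steps that are bounded on one side. Addario-Berry and Reed \cite{AR} (2009) obtained exponential tails for the centered maximum when the steps are i.i.d. Bramson and Zeitouni \cite{BZ} (2009) introduced a Lyapunov function that proves tightness without locating the median and tolerates time dependence, and Fang \cite{F} (2012) adapted it to dependent siblings. The location of the maximum is known in more structured time-dependent settings; see Fang and Zeitouni \cite{FZ} and Mallein \cite{M}. For tightness in random environments, see Kriechbaum \cite{K} and \v{C}ern\'y and Dalessi \cite{CD}. In the generality of \cite{F}, we know of no proof other than the original one.

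We take three ideas from \cite{BZ,F}. The first is the pair of recursion bounds in Lemma \ref{lem:bounds} below. The second is the form of the quantity to control: an upper bound on their Lyapunov function says that $u(x-M)\geq(1+\epsilon_1)u(x)-Cu(x)^{1+\log b}$ where the tail $u$ is small, and our inequality \eqref{eq:quad} is a global version with exponent $2$. The third is to cut the step distribution at the first place where $u$ is steep.

The simplification is in how the inequality is propagated. The proofs in \cite{BZ,F} start from a point where one tail is small and flat, and search for such a point one generation earlier, through a sequence of truncations and case distinctions. They then treat the left tail by a second iteration. We instead substitute the inequality into the increasing nonlinearity of the recursion and take expectations. No flat point has to be found, and no tail has to be shown to be small. For the left tail it is enough to wait until the population is large, a familiar device in this subject (see, e.g., \cite{AR}).

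We now set up the recursion. For $m\leq n$ and $w\in\D_m$, let $\M_n^w$ be the maximum of $S_{w'}-S_w$ over the descendants $w'\in\D_n$ of $w$. Given the walk up to generation $m$, the variables $\M_n^w$, $w\in\D_m$, are i.i.d. Denote their tail by $\bar F_n^m(x)=P(\M_n^w>x)$, so that $\bar F_n^0=1-F_n$ and $\bar F_n^n(x)=1_{\{x<0\}}$. Let $K_m$ be the number of children of a particle of generation $m$, and let $Y_{m,1},\dots,Y_{m,K_m}$ be their steps. Conditioning on these gives
\begin{equation}\label{eq:recursion}
\bar F_n^m(x)=E\Big[1-\prod_{i=1}^{K_m}\big(1-\bar F_n^{m+1}(x-Y_{m,i})\big)\Big],\qquad m<n.
\end{equation}
Let $X_m$ be the step of a child chosen uniformly among the $K_m$ children. Given $K_m=k$, its distribution function $g_{m,k}$ is the average of the $k$ marginals of $G_{m,k}$. (In \cite{F} the law $G_{m,k}$ is symmetrized, and $g_{m,k}$ is then its common marginal.) Put $\bar g_{m,k}=1-g_{m,k}$.

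The function $Q_k(s)=1-(1-s)^k$ is increasing on $[0,1]$, and there it satisfies
\begin{equation}\label{eq:Q}
Q_k(s)\geq s,\qquad Q_k(s)\geq ks-k^2s^2,
\end{equation}
the latter by Bonferroni's inequality. The next lemma is \cite[Lemma 1]{F}; we include a proof.

\begin{lemma}\label{lem:bounds}
For $m<n$ and $x\in\R$,
\[
E\big[Q_{K_m}\big(\bar F_n^{m+1}(x-X_m)\big)\big]\leq \bar F_n^m(x)\leq E\big[K_m\bar F_n^{m+1}(x-X_m)\big].
\]
\end{lemma}

\begin{proof}
For $s_1,\dots,s_k\in[0,1]$, the arithmetic--geometric mean inequality for the numbers $(1-s_i)^k$ and the union bound give
\[
\frac1k\sum_{i=1}^kQ_k(s_i)\leq 1-\prod_{i=1}^k(1-s_i)\leq\sum_{i=1}^ks_i.
\]
Apply this inside the expectation in \eqref{eq:recursion}.
\end{proof}

\section{Assumptions and main result for bounded branching}\label{sec:assumptions}

We keep the labels of \cite{F}. Two assumptions concern the offspring numbers.
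\begin{itemize}
\item[(B1)] For some integer $k_0$, we have $p_{n,k}=0$ whenever $k>k_0$.
\item[(B2)] For some $m_0>1$, we have $\inf_n\sum_k kp_{n,k}>m_0$.
\end{itemize}
Three concern the steps. They are required uniformly over the pairs $(n,k)$ with $p_{n,k}>0$.
\begin{itemize}
\item[(MT1)] After a common shift of all steps, $\bar g_{n,k}(0)\geq 1-\epsilon_0$ for a fixed $\epsilon_0<\frac14\log m_0\wedge 1$.
\item[(MT2)] For some $a,M_0>0$, we have $\bar g_{n,k}(y+M)\leq e^{-aM}\bar g_{n,k}(y)$ when $y\geq 0$ and $M>M_0$.
\item[(GT)] For each $\eta>0$ there is a $B>0$ such that $G_{n,k}$ gives mass at least $1-\eta$ to each of the sets $(-\infty,B]^k$ and $[-B,\infty)^k$.
\end{itemize}

\begin{theorem}[Fang \cite{F}]\label{thm:main}
If (B1), (B2), (MT1), (MT2) and (GT) hold, then the sequence $\{\M_n-\Med(F_n)\}_{n\geq 0}$ is tight.
\end{theorem}

The shift in (MT1) does not change $\M_n-\Med(F_n)$, and we make no other use of (MT1). The proof needs only the following properties of the pairs $(K_n,X_n)$.
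\begin{itemize}
\item[(H1)] $EK_n\geq m_0>1$ and $E[K_n^2\mid X_n]\leq\kappa$ a.s., for a constant $\kappa\geq1$ and all $n$.
\item[(H2)] $P(X_n>y+M)\leq e^{-aM}P(X_n>y)$ for all $n$, $y\geq 0$ and $M>M_0$.
\item[(H3)] The sequence $\{X_n\}_{n\geq 0}$ is tight.
\end{itemize}
Here (H1) follows from (B1) and (B2) with $\kappa=k_0^2$. Averaging over $k$, we get (H2) from (MT2) and (H3) from (GT). Throughout Sections \ref{sec:theorem} and \ref{sec:proposition} we assume only (H1)--(H3). The first of these sections deduces tightness from an inequality for the tails $\bar F_n^m$, and the second proves that inequality.

\section{A quadratic inequality and proof of Theorem \ref{thm:main}}\label{sec:theorem}

\begin{proposition}\label{prop:quad}
There are constants $C\geq A>1$ and $L>0$ such that, for all $m\leq n$, the function $u=\bar F_n^m$ satisfies
\begin{equation}\label{eq:quad}
u(x-L)\geq Au(x)-Cu(x)^2\qquad\text{for all }x\in\R.
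\end{equation}
\end{proposition}

Granting this for now, we obtain geometric decay of the right tails, as in \cite[Corollary 2.8]{BZ} and \cite[Corollary 1]{F}. Set $\delta=(A-1)/(2C)$ and $\theta=2/(A+1)$. Both lie in $(0,1)$.

\begin{corollary}\label{cor:decay}
Let $m\leq n$ and $u=\bar F_n^m$. If $u(x)\leq\delta$, then $u(x+iL)\leq\theta^iu(x)$ for every integer $i\geq 0$.
\end{corollary}

\begin{proof}
Since $u(x+L)\leq\delta$, inequality \eqref{eq:quad} at the point $x+L$ gives
\[
u(x)\geq(A-C\delta)\,u(x+L)=\theta^{-1}u(x+L).
\]
Now iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (H1) and the Cauchy--Schwarz inequality,
\[
m_0-1\leq E[K_n;K_n\geq 2]\leq\sqrt{\kappa P(K_n\geq 2)}.
\]
So the particles on the line of first children have two or more children independently, each with probability at least $(m_0-1)^2/\kappa$. Every particle has at least one child, and hence $|\D_j|\to\infty$ a.s.

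Fix $\eta\in(0,1/6)$ and an integer $N$ with $(1-\delta)^N\leq\eta$. Choose $j$, and then $B$, so that the event
\[
\mathcal E=\big\{N\leq|\D_j|\leq B\ \text{ and }\ |S_w|\leq B\text{ for all }w\in\D_j\big\}
\]
has probability at least $1-\eta$. Finally, choose $i$ with $B\theta^i\leq\eta$.

For $n\geq j$, put $u=\bar F_n^j$ and $z=\inf\{x:u(x)\leq\delta\}$, so that $u(z-1)>\delta\geq u(z)$. We have $\M_n=\max_{w\in\D_j}(S_w+\M_n^w)$, and $\mathcal E$ is determined by the walk up to generation $j$. Therefore
\begin{align*}
P(\M_n\leq z-1-B\mid\mathcal E)&\leq\big(1-u(z-1)\big)^N\leq\eta,\\
P(\M_n>z+iL+B\mid\mathcal E)&\leq Bu(z+iL)\leq B\theta^i\leq\eta,
\end{align*}
where the second line uses Corollary \ref{cor:decay}. Thus $\M_n$ lies in $[z-1-B,\,z+iL+B]$ with probability at least $1-3\eta>1/2$. This interval must contain the median, so
\[
P\big(|\M_n-\Med(F_n)|>2B+iL+1\big)\leq 3\eta\qquad\text{for all }n\geq j.
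\]
The finitely many $n<j$ do not affect tightness.
\end{proof}

\section{Analysis of one generation and proof of Proposition \ref{prop:quad}}\label{sec:proposition}

The mechanism is roughly as follows. With mean offspring number $\mu$, a small tail value $t$ comes from about $\mu$ contributions of size $t/\mu$. The linear part of \eqref{eq:quad} is unaffected, while the inherited error is only about $\mu C(t/\mu)^2=Ct^2/\mu$. For large $C$, the gain pays for the new quadratic error created by $Q_k$. Long steps do not fit this picture and are handled by (H2).

We fix the constants
\begin{equation}\label{eq:constants}
A=m_0^{1/6},\qquad C=\frac{A^2\kappa}{A-1},\qquad R=2A\kappa.
\end{equation}
Note that $C\geq A\kappa$ and $C+A^2\kappa=AC$. Let $(K,X)$ stand for any one of the pairs $(K_m,X_m)$, and write $\mu=EK\geq A^6$. Since $K\geq 1$, (H1) gives, for measurable $f\geq 0$,
\begin{equation}\label{eq:K}
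E[Kf(X)]\leq E[K^2f(X)]\leq\kappa E[f(X)]\leq\kappa E[Kf(X)].
\end{equation}
We take $L=2\ell$, where $\ell>M_0$ is so large that, for all the pairs $(K,X)$,
\begin{equation}\label{eq:ell}
e^{-a\ell}\leq\frac1R,\qquad E[K;X\geq-\ell]\geq\frac{\mu}{A},\qquad E\big[KR^{2X^+/\ell}\big]\leq A\mu.
\end{equation}
Such an $\ell$ exists. Indeed, by \eqref{eq:K},
\[
\mu-E[K;X\geq-\ell]\leq\kappa P(X<-\ell),\qquad E\big[KR^{2X^+/\ell}\big]-\mu\leq\kappa E\big[R^{2X^+/\ell}-1\big].
\]
Both right sides tend to $0$ as $\ell\to\infty$, uniformly over the pairs. For the first this is (H3). For the second, (H2) with $y=0$ shows that $X^+$ is stochastically smaller than $M_0$ plus an exponential variable of rate $a$.

\begin{proposition}\label{prop:step}
Let $u:\R\to[0,1]$ be nonincreasing and right-continuous, and let $v:\R\to[0,1]$ satisfy
\begin{equation}\label{eq:uv}
E\big[Q_K(u(x-X))\big]\leq v(x)\leq E[Ku(x-X)]\qquad\text{for all }x\in\R.
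\end{equation}
If $u$ satisfies \eqref{eq:quad}, then so does $v$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:quad} assuming Proposition \ref{prop:step}]
The function $\bar F_n^n$ takes only the values $0$ and $1$, so it satisfies \eqref{eq:quad} because $C\geq A$. By Lemma \ref{lem:bounds} and Proposition \ref{prop:step}, the inequality passes from $\bar F_n^{m+1}$ to $\bar F_n^m$.
\end{proof}

To prove Proposition \ref{prop:step}, fix $x$ and put $t=v(x)$ and $U(y)=u(x-y)$. The function $U$ is nondecreasing and left-continuous, and \eqref{eq:uv} gives
\begin{equation}\label{eq:U}
v(x-L)\geq E\big[Q_K(U(X+2\ell))\big],\qquad t\leq E[KU(X)].
\end{equation}
Let $r$ be the smallest element of $\{0,\ell,2\ell,\dots\}$ such that
\begin{equation}\label{eq:r}
U(r+2\ell)>R\,U(r+\ell),
\end{equation}
with $r=\infty$ if there is none. The next two lemmas treat the steps on either side of $r$.

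\begin{lemma}\label{lem:short}
$E\big[Q_K(U(X+2\ell));X\leq r\big]\geq A\,E[KU(X);X\leq r]-A^2C\mu\,U(\ell)^2$.
\end{lemma}

\begin{lemma}\label{lem:long}
$E\big[Q_K(U(X+2\ell));X>r\big]\geq A\,E[KU(X);X>r]$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:step} assuming Lemmas \ref{lem:short} and \ref{lem:long}]
Set $h=A^2t/\mu$, and note that $h\leq t$. If $U(\ell)\leq h$, we add the two lemmas and use \eqref{eq:U} to get
\[
v(x-L)\geq At-A^2C\mu h^2=At-\frac{A^6}{\mu}\,Ct^2\geq At-Ct^2.
\]
If $U(\ell)>h$, then $U(X+2\ell)\geq h$ on $\{X\geq-\ell\}$. By \eqref{eq:U}, \eqref{eq:Q} and \eqref{eq:ell},
\[
v(x-L)\geq E[Kh-K^2h^2;X\geq-\ell]\geq\frac{\mu h}{A}-\kappa h^2\geq At-Ct^2.\qedhere
\]
\end{proof}

\subsection{Proofs of the two lemmas}

\begin{proof}[Proof of Lemma \ref{lem:short}]
For $y\in\R$, put $s=(AU(y)-CU(y)^2)^+$. Then $s\leq AU(y)$, and $s\leq U(y+2\ell)$ because $u$ satisfies \eqref{eq:quad}. Since $Q_k$ is increasing, \eqref{eq:Q} gives
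\[
Q_k(U(y+2\ell))\geq ks-k^2s^2\geq AkU(y)-(Ck+A^2k^2)\,U(y)^2.
\]
Take $(k,y)=(K,X)$ and integrate over $\{X\leq r\}$. By \eqref{eq:K} and $C+A^2\kappa=AC$,
\begin{equation}\label{eq:error}
E\big[Q_K(U(X+2\ell));X\leq r\big]\geq A\,E[KU(X);X\leq r]-AC\,E[KU(X)^2;X\leq r].
\end{equation}
Next, $U(y)\leq R^{y^+/\ell}U(\ell)$ for all $y\leq r$. For $y\leq\ell$ this follows from monotonicity. If $i\ell<y\leq(i+1)\ell$ with $i\geq 1$, then \eqref{eq:r} fails at each of $0,\ell,\dots,(i-1)\ell$, and so $U(y)\leq U((i+1)\ell)\leq R^iU(\ell)$. Hence, by \eqref{eq:ell}, the last expectation in \eqref{eq:error} is at most $A\mu\,U(\ell)^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:long}]
We may assume that $r<\infty$. Write $J=E[U(X+2\ell);X>r]$. By monotonicity and \eqref{eq:r},
\begin{equation}\label{eq:first}
E[U(X);r<X\leq r+\ell]\leq R^{-1}U(r+2\ell)\,P(X>r)\leq J/R.
\end{equation}
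For $s\in(0,1)$, the set $I_s=\{y>r+\ell:U(y)>s\}$ is either empty or a half-line $(b,\infty)$ with $b\geq\ell$. So (H2) and \eqref{eq:ell} give $P(X\in I_s)\leq R^{-1}P(X+\ell\in I_s)$. Integrating over $s$,
\begin{equation}\label{eq:second}
E[U(X);X>r+\ell]\leq R^{-1}E[U(X+\ell);X>r]\leq J/R.
\end{equation}
By \eqref{eq:K}, \eqref{eq:first} and \eqref{eq:second},
\[
A\,E[KU(X);X>r]\leq A\kappa\,E[U(X);X>r]\leq\frac{2A\kappa}{R}\,J=J.
\]
Finally, $J\leq E[Q_K(U(X+2\ell));X>r]$ because $Q_k(s)\geq s$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Unbounded branching with identical marginals}\label{sec:marginals}

The second result of \cite{F} allows unbounded offspring numbers, provided that the marginal law of a step does not depend on the size of the family. Its assumptions are as follows.
\begin{itemize}
\item[(B1$'$)] $\inf_n\sum_kkp_{n,k}>m_0>1$ and $\sup_n\sum_kk^2p_{n,k}<m_1<\infty$.
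\item[(MT0$'$)] $g_{n,k}=g_n$ for all $k$.
\item[(MT1$'$)] Condition (MT1) holds for the $g_n$.
\item[(MT2$'$)] Condition (MT2) holds for the $g_n$.
\item[(GT$'$)] For each $\eta>0$ there is a $B>0$ with $G_{n,k}(B,\dots,B)\geq 1-\eta$ and $g_n(-B)\leq\eta$ for all $n$ and $k$.
\end{itemize}

\begin{theorem}[Fang \cite{F}]\label{thm:marginals}
If (B1$'$), (MT0$'$), (MT1$'$), (MT2$'$) and (GT$'$) hold, then the sequence $\{\M_n-\Med(F_n)\}_{n\geq 0}$ is tight.
\end{theorem}

\begin{proof}
By (MT0$'$), $X_n$ is independent of $K_n$, so (B1$'$) gives (H1) with $\kappa=m_1$. Condition (MT2$'$) is (H2), and (GT$'$) implies (H3). Sections \ref{sec:theorem} and \ref{sec:proposition} use nothing else.
\end{proof}

\begin{remark}
The tightness is uniform over all walks that share the constants in (H1) and (H2) and a bound $\sup_nP(|X_n|>b)\leq\tau(b)$, where $\tau(b)\to0$ as $b\to\infty$. In particular, the laws may depend on the final time. Indeed, $A$, $C$ and $L$ depend only on these data. The same is true of $j$ and $B$ in Section \ref{sec:theorem}, because
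\begin{itemize}
\item $|\D_j|$ dominates a binomial variable with parameters $j$ and $(m_0-1)^2/\kappa$;
\item $E|\D_j|\leq\kappa^j$;
\item with probability at least $1-j\kappa^j\tau(b)$, no step in the first $j$ generations exceeds $b$ in absolute value.
\end{itemize}
The last bound also controls $\M_n$ for $n<j$.
\end{remark}

\end{document}
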